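# Fusion systems on direct products of Sylow 3-subgroups of the Fischer and Monster groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gautam classified the corefree fusion systems on a Sylow 3-subgroup of $\mathrm{Fi}_{24}'$ and of the Monster. We extend the classification to all direct products of these 3-groups, and show that no such product supports an exotic fusion system. We also show that the sporadic fusion system splits off when the complementary direct factor is almost arbitrary. The main tool is a splitting theorem valid at all odd primes. We also prove that every essential subgroup, and not only some conjugate of it, is the centralizer of an element modulo a term of any given chief series.

## 1. Introduction

A saturated fusion system $\mathcal F$ on a finite $p$-group is *corefree* if $O_p(\mathcal F)=1$. We write $\mathbb M$ for the Monster and $\mathbb B$ for the Baby Monster.

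### Previous results

**Theorem G** (Gautam [G2, Theorems 1.1, 1.2 and §§5–6]). *Let $S$ be a Sylow 3-subgroup of $\mathrm{Fi}_{24}'$ or of $\mathbb M$. Every saturated fusion system on $S$ is constrained or corefree. A corefree one is realized by $\mathrm{Fi}_{24}'$ or $\mathrm{Fi}_{24}$ in the first case, and by $\mathbb M$ in the second.*

In [G1], Gautam classified the corefree systems on Sylow 3-subgroups of $\mathrm{Fi}_{22}$, $\mathrm{Fi}_{23}$ and $\mathbb B$. They are all realizable.

Such classifications do not pass formally to direct products, because a fusion system on $S_1\times S_2$ need not respect any direct decomposition. For $p=2$, Oliver [O1] gave sufficient conditions for splitting; see [BGLB] for recent applications and for a case where splitting fails. For odd $p$, Parker and Semeraro [PS, §6] observed splitting in their computations, and showed by example that an analogue of Oliver's theorem needs additional hypotheses. Groups of class two are treated in [vB2]. I know of no earlier result that covers even the product of two Sylow 3-subgroups of $\mathbb M$.

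### New results

**Theorem A.** *Let $P=S_1\times\dots\times S_n$, where each $S_i$ is a Sylow 3-subgroup of one of $\mathrm{Fi}_{22}$, $\mathrm{Fi}_{23}$, $\mathrm{Fi}_{24}'$, $\mathbb B$, $\mathbb M$. Let $\mathcal F$ be any saturated fusion system on $P$.*

1. *There is a decomposition $P=S_1^*\times\dots\times S_n^*$ with $S_i^*\cong S_i$ such that $O^{3'}(\mathcal F)=\mathcal F_1\times\dots\times\mathcal F_n$, where $\mathcal F_i$ is saturated on $S_i^*$.*
2. *If $\mathcal F$ is corefree, it is realizable. If only $\mathrm{Fi}_{24}'$ and $\mathbb M$ occur, then $\mathcal F$ is realizable whether or not it is corefree.*
3. *Suppose $P$ is a Sylow 3-subgroup of $G_0=(\mathrm{Fi}_{24}')^a\times\mathbb M^b$. The corefree systems on $P$ are exactly those realized by groups $G$ with $G_0\le G\le\operatorname{Aut}(G_0)$ and $3\nmid|G:G_0|$. Their isomorphism classes correspond bijectively to the conjugacy classes of $3'$-subgroups of*
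$$(C_2\wr \operatorname{Sym}(a))\times\operatorname{Sym}(b).$$

The main theorems of [G2] are the cases $a+b=1$ of part 3. As a new example, there are exactly eight corefree systems when $(a,b)=(2,0)$.

The next theorem requires no knowledge of the fusion systems on the second factor.

**Theorem B.** *Let $G\in\{\mathrm{Fi}_{24}',\mathbb M\}$ and $S\in\operatorname{Syl}_3(G)$. Let $T$ be a finite 3-group, none of whose indecomposable direct factors contains a subgroup isomorphic to $S\times S\times S$. Let $\mathcal F$ be a saturated fusion system on $S\times T$ with $O_3(\mathcal F)\cap S=1$. Then*
$$O^{3'}(\mathcal F)\cong\mathcal F_S(G)\times\mathcal F_2$$
*for some saturated fusion system $\mathcal F_2$ on $T$.*

The hypothesis on $T$ cannot be dropped (Example 8.1).

Theorem A follows from a general result. The class of *admissible* $p$-groups is defined in §4. It contains the groups $S_i$ of Theorem A and, for every odd $p$, the extraspecial groups and the Sylow $p$-subgroups of $\mathrm{SL}_m(p)$ for $m\ge3$.

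**Theorem C.** *Let $p$ be odd and $P=S_0\times S_1\times\dots\times S_n$, where $S_0$ is an abelian $p$-group and $S_1,\dots,S_n$ are admissible. For every saturated fusion system $\mathcal F$ on $P$ there is a decomposition $P=S_0^*\times\dots\times S_n^*$, with $S_i^*\cong S_i$, such that*
$$O^{p'}(\mathcal F)=\mathcal F_0\times\dots\times\mathcal F_n,$$
*where $\mathcal F_i=O^{p'}(\mathcal F_i)$ is saturated on $S_i^*$.*

Our starting point strengthens the general theorem of [G2] on essential subgroups.

**Theorem D.** *Let $p$ be any prime, $\mathcal F$ a saturated fusion system on a $p$-group $P$, and $1=Z_0<\dots<Z_m=P$ a chief series of $P$. For every $\mathcal F$-essential subgroup $E$ there are an index $i$ with $Z_i\le E$ and an element $\bar x\in P/Z_i$ of order $p$ such that $E/Z_i=C_{P/Z_i}(\bar x)$.*

Theorem 3.6 of [G2], which builds on [O3, Lemma 2.3] and is used in [BGLB], gives this for some $\mathcal F$-conjugate of $E$. By Theorem D, Algorithm 3.7 of [G2] already finds every subgroup that is essential in some saturated system. The second stage, Algorithm 3.9, is not needed for that purpose.

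We use Theorem G and [G1], which are computer-assisted, as input for a single factor. No new computation is needed. Theorems C and D are independent of those results. Theorem C uses the classification of finite simple groups only through Lemma 2.3, and Theorem D does not use it. The use of the Krull–Remak–Schmidt theorem follows [O1]. Lemma 2.4 is a norm argument of the kind introduced by Glauberman; see [GL].

## 2. Preliminaries

Groups are finite, maps act on the right, and $\Omega=\Omega_1$. We use coprime action freely. In particular, a group generated by $p'$-elements acts trivially on a $p$-group if it centralizes the factors of an invariant normal series. It acts trivially on an abelian $p$-group $A$ if it centralizes $\Omega A$.

Let $\mathcal F$ be saturated on $P$. For an essential subgroup $E$, put
$$\Gamma_E=O^{p'}(\operatorname{Aut}_{\mathcal F}(E)).$$
This group is generated by the $\Gamma_E$-conjugates of its Sylow $p$-subgroup $\operatorname{Aut}_P(E)$. We use the following standard facts.

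**(F1)** Every morphism of $\mathcal F$ is a composite of restrictions of $\mathcal F$-automorphisms of $P$ and of essential subgroups. For $E$ essential, let $H_E\le\operatorname{Aut}_{\mathcal F}(E)$ be generated by the automorphisms that extend in $\mathcal F$ to a strictly larger subgroup. Then $H_E/\operatorname{Inn}(E)$ is strongly $p$-embedded in $\operatorname{Out}_{\mathcal F}(E)$. [AKO, I.3.3, I.3.5]

**(F2)** Let $\mathcal F_*$ be the subsystem generated by $\operatorname{Inn}(P)$ and the groups $\Gamma_E$. Every morphism of $\mathcal F$ is a morphism of $\mathcal F_*$ followed by the restriction of an element of $\operatorname{Aut}_{\mathcal F}(P)$. The system $O^{p'}(\mathcal F)$ is generated by $\mathcal F_*$ and those $\alpha\in\operatorname{Aut}_{\mathcal F}(P)$ that agree with a morphism of $\mathcal F_*$ on some $\mathcal F$-centric subgroup. It is normal in $\mathcal F$, and is the smallest saturated subsystem of index prime to $p$. [AKO, I.7.6, I.7.7], [OR, Lemma 2.7]

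**(F3)** A subgroup is normal in $\mathcal F$ if and only if it has a central series of strongly closed subgroups [AKO, I.4.6]. With (F2), this gives $O_p(\mathcal F)=O_p(O^{p'}(\mathcal F))$.

If $Y\trianglelefteq P$ lies in every essential subgroup $E$ and is normalized by every $\Gamma_E$, then $Y\le O_p(\mathcal F)$. Indeed, the product of the $\operatorname{Aut}_{\mathcal F}(P)$-conjugates of $Y$ has the same properties, so it is normal in $\mathcal F$ by (F2).

**(F4)** If $\mathcal F=O^{p'}(\mathcal F)$ and $P=P_1\times P_2$ with both factors strongly closed, then $\mathcal F=\mathcal F_1\times\mathcal F_2$, where $\mathcal F_i=O^{p'}(\mathcal F_i)$ is saturated on $P_i$. [AOV, Lemma 3.2, Proposition 3.3]

Write a $p$-group $Q$ as $A\times Q_1\times\dots\times Q_r$, with $A$ abelian and each $Q_j$ nonabelian and directly indecomposable. Put
$$\mathcal K(Q)=\{Q_1Z(Q),\dots,Q_rZ(Q)\}.$$
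By the Krull–Remak–Schmidt theorem, any two decompositions into indecomposables differ by a central automorphism. So $\mathcal K(Q)$ is independent of the decomposition, and $\operatorname{Aut}(Q)$ permutes it. This action preserves the isomorphism class of $Q_j$, which we call the *type* of $Q_jZ(Q)$. Distinct members of $\mathcal K(Q)$ commute, and their derived subgroups intersect trivially. We identify $\mathcal K(Q\times R)$ with $\mathcal K(Q)\sqcup\mathcal K(R)$.

**Lemma 2.1** (Gaschütz). *Let $X$ act on a $p$-group $C$ and normalize $B\le Z(C)$. Suppose a Sylow $p$-subgroup of $X$ normalizes a complement to $B$ in $C$. Then $X$ normalizes a complement, and the set of complements is isomorphic as an $X$-set to $\operatorname{Hom}(C/B,B)$.*

*Proof.* The abelian $p$-group $M=\operatorname{Hom}(C/B,B)$ acts regularly on the complements, compatibly with $X$. The resulting class in $H^1(X,M)$ vanishes on a Sylow $p$-subgroup, so it vanishes. Take an $X$-invariant complement as base point. ∎

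**Lemma 2.2.** *Let $\mathcal C$ be saturated on $C=S\times Z$, where $Z\le Z(\mathcal C)$. Then $Z$ has a complement in $C$ containing the focal subgroup $\mathfrak{foc}(\mathcal C)$.*

*Proof.* A characteristic biset [BLO, Proposition 5.5] provides subgroups $R_j\le C$ and morphisms $\varphi_j\in\operatorname{Hom}_{\mathcal C}(R_j,C)$ with two properties. First, $m=\sum_j|C:R_j|$ is prime to $p$. Second, for each $\lambda\in\operatorname{Hom}(C,Z)$, the sum of transfers $\rho=\sum_j\operatorname{tr}_{R_j}^C(\varphi_j\lambda)$ is constant on $\mathcal C$-conjugacy classes.

Take $\lambda$ to be the projection. The transfer of $z\in Z$ to $R_j$ is $z^{|C:R_j|}$, which $\varphi_j$ fixes. So $z\rho=z^m$, and $\ker\rho$ is the required complement. ∎

**Lemma 2.3.** *Let $p$ be odd, let $X$ have a strongly $p$-embedded subgroup, and let $U\in\operatorname{Syl}_p(X)$. Then $N_X(U)$ acts irreducibly on $\Omega Z(U)$.*

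*Proof.* This is clear if $U$ is cyclic. Otherwise put $X_0=O^{p'}(X)$. By [GLS, Theorem 7.6.1] (see also [vB1, Proposition 2.15]), $X_0/O_{p'}(X_0)$ is one of the groups below, where $q$ is a power of $p$. It suffices to check the claim in that group.

- $\mathrm{PSL}_2(q)$. The normalizer acts on $U\cong\mathbb F_q$ by the nonzero squares, which generate $\mathbb F_q$ as a ring.
- $\mathrm{PSU}_3(q)$; or ${}^2G_2(q)$, $\mathrm{PSL}_3(4)$, $M_{11}$ with $p=3$; or ${}^2F_4(2)'$, $\mathrm{Fi}_{22}$ with $p=5$. The normalizer is transitive on $Z(U)\setminus\{1\}$.
- $\mathrm{Sz}(32){:}5$ or $\mathrm{McL}$ with $p=5$; or $J_4$ with $p=11$. Here $|Z(U)|=p$.
- $\operatorname{Alt}(2p)$ with $p\ge5$. The normalizer induces $\operatorname{diag}(\lambda^2,1)$ on $U\cong\mathbb F_p^2$ for every $\lambda\neq0$, and also interchanges the two axes. ∎

**Lemma 2.4.** *Let $p$ be odd, let $Y$ be strongly $p$-embedded in $X$, and let $X$ act on an abelian $p$-group $M$. Suppose some $a\in Y$ of order $p$ satisfies $(a-1)^2=0$ on $\Omega M$. Then $C_M(Y)=C_M(X)$.*

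*Proof.* The trace $\operatorname{Tr}\colon C_M(Y)\to C_M(X)$ is multiplication by $|X:Y|$ on $C_M(X)$, and this index is prime to $p$. So $C_M(Y)=C_M(X)\oplus\ker\operatorname{Tr}$.

Let $v\in\Omega(\ker\operatorname{Tr})$. The group $\langle a\rangle$ permutes freely the cosets of $Y$ other than $Y$. Hence, for some $w\in\Omega M$,
$$0=\operatorname{Tr}(v)=v+w(1+a+\dots+a^{p-1})=v+w(a-1)^{p-1}=v.$$
So $\ker\operatorname{Tr}=0$. ∎

## 3. Essential subgroups are centralizers

For an essential subgroup $E$, write $I=\operatorname{Inn}(E)$ and $U=\operatorname{Aut}_P(E)$. Let $H_E\le H<\operatorname{Aut}_{\mathcal F}(E)$. A proper overgroup of a strongly $p$-embedded subgroup is strongly $p$-embedded, so
$$U\cap H^g=I\qquad\text{for all }g\in\operatorname{Aut}_{\mathcal F}(E)\setminus H.\tag{1}$$
Choose $X\le\operatorname{Aut}_{\mathcal F}(E)$ minimal subject to $U\le X\not\le H$. We call $(H,X)$ a *minimal pair* for $E$.

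Every proper subgroup of $X$ containing $U$ lies in $H$. Also $X=O^p(X)U$, $O^p(X)\neq1$, and $(X\cap H)/I$ is strongly $p$-embedded in $X/I$.

**Lemma 3.1.** *If $N\trianglelefteq X$ contains an element of $U\setminus I$, then $O^p(X)\le N$.*

*Proof.* By (1), $N_X(N\cap U)\le H$. The Frattini argument gives $X=N\,N_X(N\cap U)$, so $N\not\le H$. By minimality $NU=X$, and $X/N$ is a $p$-group. ∎

**Proof of Theorem D.** Take a minimal pair $(H,X)$ for $E$. Let $i$ be maximal such that $Z_i\le E$ and $O^p(X)$ centralizes $Z_i$. Then $i<m$, and $X=O^p(X)U$ normalizes $Z_i$. Choose $t\in Z_{i+1}\setminus Z_i$. Since $[P,t]\le Z_i$, the element $t$ normalizes $E$ and centralizes $E/Z_i$.

If $t\notin E$, then $t$ induces an element of $U\setminus I$, because $C_P(E)\le E$. By Lemma 3.1, $O^p(X)$ centralizes $E/Z_i$. It also centralizes $Z_i$, so it is trivial, a contradiction. Thus $t\in E$.

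The stabilizer $X_t$ of $tZ_i$ in $X$ contains $U$. It is proper, since otherwise $O^p(X)$ would centralize $Z_{i+1}$. Hence $X_t\le H$.

Choose $g\in X\setminus H$. Put $\bar x=(tZ_i)g$ and $C/Z_i=C_{P/Z_i}(\bar x)$. The element $\bar x$ has order $p$ and is central in $E/Z_i$, so $E\le C$. Each element of $N_C(E)$ induces an element of $U\cap X_t^g\le U\cap H^g=I$, and so lies in $E$. Therefore $N_C(E)=E$. As $C$ is a $p$-group, $C=E$. ∎

**Corollary 3.2.** *If $P=P_1\times\dots\times P_r$ and $E$ is essential, then $E=(E\cap P_1)\times\dots\times(E\cap P_r)$.*

*Proof.* Choose a chief series whose terms have the form $N_1\times\dots\times N_r$ with $N_j\trianglelefteq P_j$. The centralizer of an element of $\prod_jP_j/N_j$ is the product of the centralizers of its coordinates. ∎

## 4. Admissible groups

From now on, $p$ is odd.

**Definition.** A $p$-group $S$ is *admissible* if it is directly indecomposable, $1\ne Z(S)\le S'$, and every proper subgroup $Q$ with $C_S(Q)\le Q$ satisfies:

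- **(A1)** some $a\in N_S(Q)\setminus Q$ has $[\Omega Z(Q),a,a]=1$;
- **(A2)** some $b\in N_S(Q)\setminus Q$ fixes every member of $\mathcal K(Q)$.

**Lemma 4.1.** *A nonabelian $p$-group $S$ is admissible if either of the following holds.*

1. *$|Z(S)|=p$, and $S$ is generated by abelian normal subgroups.*
2. *$S$ has a normal extraspecial subgroup $W$ with $C_S(W)=Z(W)$, and abelian normal subgroups $V_1,\dots,V_r$ with $C_S(V_1\cdots V_r)\le W$.*

*Proof.* In both cases $|Z(S)|=p$, so $S$ is indecomposable and $Z(S)\le S'$. Let $Q<S$ with $C_S(Q)\le Q$.

We first show that if $N\trianglelefteq S$ and $|N'|\le p$, then every $b\in N_N(Q)$ fixes every $Y\in\mathcal K(Q)$. Otherwise $Y$, $Y^b$ and $Y^{b^2}$ are distinct, since $p$ is odd, and so commute pairwise. For $x,y\in Y$ we get
$$[x^{-1},y^{-1}]=[x^{-1}x^b,\;y^{-1}y^{b^2}]\in N'.$$
Thus $1\ne Y'=N'=(Y^b)'$, a contradiction.

Recall that if $N\trianglelefteq S$ and $N\not\le Q$, then $N_N(Q)\not\le Q$. If some abelian normal subgroup $N$ is not contained in $Q$, take $a=b\in N_N(Q)\setminus Q$. Then $[Q,a,a]=1$, so (A1) and (A2) hold. This settles case 1.

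In case 2 we may now assume that all $V_j$ lie in $Q$, so $Z(Q)\le W$. If $W\not\le Q$, take $a=b\in N_W(Q)\setminus Q$. Then $[Z(Q),a,a]\le[W,W,W]=1$, and (A2) holds since $|W'|=p$. If $W\le Q$, then $|Z(Q)|=p$ and $Q$ is indecomposable, so any $a=b\in N_S(Q)\setminus Q$ will do. ∎

Case 1 covers the extraspecial groups and the Sylow $p$-subgroups of $\mathrm{SL}_m(p)$ for $m\ge3$.

**Proposition 4.2.** *The Sylow 3-subgroups of $\mathrm{Fi}_{22}$, $\mathrm{Fi}_{23}$, $\mathrm{Fi}_{24}'$, $\mathbb B$ and $\mathbb M$ are admissible.*

*Proof.* We verify case 2 of Lemma 4.1.

*The groups $G=\mathrm{Fi}_{24}'$ and $\mathbb M$.* Put $d=7$ and $d=8$ respectively, and let $Z=Z(S)$. We use the following 3-local structure, from [At] and [G2, §§5–6].

- $W=O_3(N_G(Z))$ is extraspecial of order $3^{2d-3}$, and $C_S(W)=Z$.
- $S$ has two distinct normal elementary abelian subgroups $V_1,V_2$ of order $3^d$.
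- $N_G(V_i)/V_i$ has a subgroup of index at most 2 which acts naturally on $V_i$ as $\Omega_7(3)$, respectively $\Omega_8^-(3)$.

In particular $C_S(V_i)=V_i$, and $Z$ is a singular point of $V_i$. The stabilizer of this point normalizes the image of $W$. That image therefore lies in the unipotent radical $R$ of the stabilizer, which has order $3^{d-2}$.

Abelian subgroups of $W$ have order at most $3^{d-1}$. So $|W\cap V_i|=3^{d-1}$, and $W$ maps onto $R$. It follows that $W\cap V_i=[V_i,R]=Z^\perp$. The group $R$ acts freely on $V_i\setminus Z^\perp$. Hence for $x\in V_i\setminus W$ we have $C_W(x)=W\cap V_i$, and so $V_i=\langle x\rangle C_W(x)$. Since $V_1\ne V_2$, we conclude that $C_S(V_1V_2)=V_1\cap V_2\le W$.

For the remaining groups, let $N=\langle e,f\rangle$ be the natural $\mathrm{SL}_2(3)$-module, with $e$ fixed by the chosen Sylow 3-subgroup. We take $W$ to be the unipotent radical of the normalizer of a long root subgroup. It suffices to find an $S$-invariant totally isotropic subspace of $W/Z(W)$ on which $S/W$ acts faithfully, and to let $V_1$ be its preimage.

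*The group $\mathrm{Fi}_{22}$.* Here $S$ is a Sylow subgroup of $\Omega_7(3)$, and $W=3^{1+6}$. The group $S/W\cong C_3\times C_3$ acts on $W/Z(W)\cong N\otimes N_0$, where $N_0$ is the natural $\Omega_3(3)$-module. Let $\langle v_1\rangle<\langle v_1,v_2\rangle=v_1^\perp$ be the invariant flag in $N_0$. The subspace $\langle e\otimes v_1,\ f\otimes v_1,\ e\otimes v_2\rangle$ has the required properties.

*The groups $\mathrm{Fi}_{23}$ and $\mathbb B$.* Here $S$ is a Sylow subgroup of $\mathrm P\Omega_8^+(3)$ extended by triality, and $W=3^{1+8}$. The group $S/W\cong C_3\wr C_3$ acts naturally on $W/Z(W)\cong N^{\otimes3}$. Take the span of $e\otimes e\otimes e$, $f\otimes e\otimes e$, $e\otimes f\otimes e$ and $e\otimes e\otimes f$. ∎

## 5. An essential subgroup contains one of the two factors

Call a linear transformation $u$ of a vector space $V$ *quadratic* if $u\ne1$ and $(u-1)^2=0$.

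**Lemma 5.1.** *Let $X$ have a strongly $p$-embedded subgroup $H$, let $U\in\operatorname{Syl}_p(H)$, and let $V$ be a faithful finite $\mathbb F_pX$-module. Then $\dim[V,u]$ is the same for all quadratic $u\in U$.*

*Proof.* Let $c,d\in U$ be quadratic. Both have order $p$. Replace $c$ by $c^g$ for some $g\in X\setminus H$, so that $c\notin H$. Put $L=\langle c,d\rangle$. Then $L\cap H$ is strongly $p$-embedded in $L$, and in particular $O_p(L)=1$.

Put $\mu=c-1$, $\nu=d-1$ and $\tau=\mu\nu+\nu\mu$. Since $\mu^2=\nu^2=0$, the operator $\tau$ commutes with $\mu$ and $\nu$. So $V=V_0\oplus V_1$ as an $L$-module, with $\tau$ nilpotent on $V_0$ and invertible on $V_1$.

The alternating words in $\mu,\nu$ of length $2k+1$ are $\tau^k\mu$ and $\tau^k\nu$. Thus $\mu$ and $\nu$ generate a nilpotent algebra on $V_0$, and $L$ acts on $V_0$ as a $p$-group.

If $v\in V_1$ and $v\nu=0$, then $v=(v\tau^{-1}\mu)\nu$. So the kernel and image of $\nu$ on $V_1$ coincide. The same holds for $\mu$, and hence
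$$\dim[V_1,c]=\dim[V_1,d]=\tfrac12\dim V_1.\tag{2}$$

On a composition factor of $V\otimes\overline{\mathbb F}_p$ for $L$, the operator $\tau$ is scalar. If $v\neq0$ lies in that factor and $v\nu=0$, then $\langle v,v\mu\rangle$ is invariant. So every composition factor has dimension at most 2. As $O_p(L)=1$, the group $L$ embeds in a product of copies of $\mathrm{GL}_2(\overline{\mathbb F}_p)$. A Sylow $p$-subgroup $B$ of $L$ is therefore elementary abelian.

If $|B|=p$, then $\langle c\rangle$ and $\langle d\rangle$ are conjugate, and we are done. Otherwise Lemma 2.3 gives $B=[B,N_L(B)]\le L'$, so $L=O^p(L)$. Then $L$ centralizes $V_0$, and (2) finishes the proof. ∎

**Proposition 5.2.** *Let $\mathcal F$ be saturated on $P=S\times T$, where $S$ is admissible and $T$ is any $p$-group. Then every essential subgroup contains $S$ or $T$.*

*Proof.* By Corollary 3.2, a counterexample has the form $E=E_1\times E_2$ with $E_1<S$ and $E_2<T$. We have $C_S(E_1)\le E_1$. Also $U/I=U_1\times U_2$, where $U_1=N_S(E_1)/E_1$ and $U_2=N_T(E_2)/E_2$ are nontrivial. Take a minimal pair $(H,X)$ for $E$.

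By (A2) and Lemma 3.1, $O^p(X)$ fixes every member of $\mathcal K(E)$. So $X=O^p(X)U$ normalizes both $E_1Z(E)$ and $E_2Z(E)$. Now $N_T(E_2)$ centralizes $E_1Z(E)/Z(E)$, and $N_S(E_1)$ centralizes $E_2Z(E)/Z(E)$. By Lemma 3.1, $O^p(X)$ centralizes both quotients, and hence centralizes $E/Z(E)$. It must therefore act nontrivially on
$$V=\Omega Z(E)=\Omega Z(E_1)\oplus\Omega Z(E_2).$$

Lemma 3.1 now gives $C_U(V)=I$. Moreover $C_X(V)U<X$, so $C_X(V)\le H$. Thus $\bar X=X/C_X(V)$ acts faithfully on $V$, has a strongly $p$-embedded subgroup, and has Sylow subgroup $\bar U=U_1\times U_2$. The group $U_1$ centralizes the second summand of $V$, and $U_2$ centralizes the first.

Let $\mathcal Q$ be the set of quadratic elements of $\bar U$. By (A1) there is some $a\in\mathcal Q\cap U_1$. Suppose $u_1u_2\in\mathcal Q$, with $u_i\in U_i$ and $u_2\ne1$. Then $au_2$ is quadratic, and
$$\dim[V,au_2]=\dim[V,a]+\dim[V,u_2]>\dim[V,a],$$
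contrary to Lemma 5.1. So $\mathcal Q\subseteq U_1$.

It follows that $\langle\mathcal Q\rangle\cap\Omega Z(\bar U)$ is a nontrivial $N_{\bar X}(\bar U)$-invariant subgroup of $\Omega Z(\bar U)$ which does not contain $\Omega Z(U_2)$. This contradicts Lemma 2.3. ∎

## 6. The complementary factor is invariant

**Proposition 6.1.** *Let $\mathcal F$ be saturated on $P=S\times T$, with $S$ admissible. Suppose the stabilizer $A$ of $SZ(P)$ in $\operatorname{Aut}_{\mathcal F}(P)$ normalizes $T$. Then for every essential subgroup $E\ge T$, the group $\operatorname{Aut}_{\mathcal F}(E)$ normalizes $T$, and*
$$\Gamma_E=C_{\Gamma_E}(T)\operatorname{Inn}(E).$$

*Proof.* The second assertion follows from the first. Indeed, $U$ induces inner automorphisms on $T$, and then so do all its conjugates. We prove the first assertion by downward induction on $|E|$. Write $E=E_1\times T$.

*Step 1: $H_E$ normalizes $T$.* By induction and transport of structure, if an essential subgroup of order greater than $|E|$ contains $T\alpha$, where $\alpha\in\operatorname{Aut}_{\mathcal F}(P)$, then its $\mathcal F$-automorphisms normalize $T\alpha$. By (F1), each generator of $H_E$ therefore maps $T$ to some $T\alpha\le E$.

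If $\alpha\notin A$, then $SZ(P)$ and its image under $\alpha$ are distinct members of $\mathcal K(P)$. Then $S\le C_P(S\alpha)=(T\alpha)Z(P)\le E$, so $E=P$, which is false. Hence $\alpha\in A$ and $T\alpha=T$.

Suppose now that the normalizer $H$ of $T$ in $\operatorname{Aut}_{\mathcal F}(E)$ is proper. Take a minimal pair $(H,X)$ and put $Y=X\cap H$. By (A1), after passing to a power, there is $a\in N_S(E_1)$ of order $p$ modulo $E_1$ such that $\nu=a-1$ satisfies $\nu^2=0$ on $V=\Omega Z(E)$.

*Step 2: $Z(E)=B\times Z(T)$ for some $X$-invariant subgroup $B$.* Write $Z(E)$ additively. The projection onto $Z(T)$ along $Z(E_1)$ commutes with $U$. Averaging it over the cosets of $U$ in $Y$ gives a projection $e$ of $Z(E)$ onto $Z(T)$ that commutes with $Y$. Put
$$\varepsilon=\sum_{Yg\subseteq X}g^{-1}eg.$$
This endomorphism of $Z(E)$ commutes with $X$.

By (1), $a$ permutes the cosets other than $Y$ in orbits of length $p$. So on $V$ we have, for some $f\in\operatorname{End}(V)$,
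$$\varepsilon=e+\sum_{i=0}^{p-1}(1-i\nu)f(1+i\nu)=e-\Big(\sum_{i=0}^{p-1}i^2\Big)\nu f\nu .$$
Since $a$ centralizes $Z(T)$ and commutes with $e$, we have $e\nu=\nu e=0$. Together with $\nu^2=0$, this gives $\varepsilon^2=e$ on $V$.

Let $Z(E)=B\oplus B_1$ be the Fitting decomposition, with $\varepsilon$ nilpotent on $B$ and invertible on $B_1$. Both summands are $X$-invariant. We have $\Omega B=\ker(e|_V)$ and $\Omega B_1=\Omega Z(T)$. The first equality gives $B\cap Z(T)=0$. The second shows that $e$ is injective on $B_1$, so $|B_1|\le|Z(T)|$. Hence $Z(E)=B\oplus Z(T)$.

*Step 3: a contradiction.* By (A2) and Lemma 3.1, $O^p(X)$ fixes every member of $\mathcal K(E)$. So $X$ normalizes $C=TZ(E)=B\times T$.

By Lemma 2.1, the complements to $B$ in $C$ form an $X$-set isomorphic to $M=\operatorname{Hom}(C/B,B)$. The group $I$ acts trivially on $M$. The element $a$ centralizes $C/B$, so $(a-1)^2=0$ on $\Omega M=\operatorname{Hom}(C/B,\Omega B)$. Lemma 2.4, applied to $Y/I<X/I$, shows that every $Y$-invariant complement is $X$-invariant. In particular $X$ normalizes $T$, contrary to $X\not\le H$. ∎

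## 7. Proofs of Theorems C and A

**Proof of Theorem C.** Put $\Delta=\operatorname{Aut}_{\mathcal F}(P)$, which has Sylow $p$-subgroup $\operatorname{Inn}(P)$. For $i\ge1$, put
$$P_i=S_iZ(P),\qquad D_i=Z(S_i)=P_i'\cap Z(P).$$
The group $\Delta$ permutes $\mathcal K(P)=\{P_1,\dots,P_n\}$, and permutes the $D_i$ in the same way.

By Lemma 2.1, there is a $\Delta$-invariant complement $S_0^*$ to $D_1\cdots D_n$ in $Z(P)$. Put $B_i=S_0^*\prod_{j\ne i}D_j$, so that $P_i=S_i\times B_i$.

Call $(R_1,\dots,R_n)$ a *frame* if each $R_i$ is a complement to $B_i$ in $P_i$ and $\Delta$ permutes the $R_i$. Frames exist. For one index $i$ in each $\Delta$-orbit, use Lemma 2.1 to choose a complement invariant under the stabilizer of $i$, and then take its $\Delta$-images.

For any frame we have $R_i\cong S_i$ and $R_i'=S_i'\ge D_i$. The groups $S_0^*,R_1,\dots,R_n$ commute pairwise and generate $P$. Comparing orders gives
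$$P=S_0^*\times R_1\times\dots\times R_n.$$
The stabilizer of $i$ normalizes $T_i=S_0^*\prod_{j\ne i}R_j$. So Proposition 6.1 applies to $P=R_i\times T_i$, for every frame.

Fix one frame. The system $C_{\mathcal F}(T_i)$ is saturated on $P_i=R_i\times B_i$, and $B_i=Z(T_i)$ is central in it. Put $K_i=\mathfrak{foc}(C_{\mathcal F}(T_i))$. The group $\Delta$ permutes the $K_i$. By Lemma 2.2, $B_i$ has a complement in $P_i$ containing $K_i$. Repeating the construction of a frame in the quotients $P_i/K_i$, we obtain a second frame $(S_1^*,\dots,S_n^*)$ with $K_i\le S_i^*$. Let $T_i^*$ be the corresponding complementary factors.

Let $E$ be essential. It contains $Z(P)$, so it fails to contain some $S_i$ with $i\ge1$. By Proposition 5.2 it contains $C_P(S_i)$, and hence both $T_i$ and $T_i^*$. In particular $E=(E\cap S_i^*)\times T_i^*$. We apply Proposition 6.1 to each frame.

- For the first frame, it gives $\Gamma_E=C_{\Gamma_E}(T_i)\operatorname{Inn}(E)$. The group $C_{\Gamma_E}(T_i)$ acts on $E\cap P_i$ by morphisms of $C_{\mathcal F}(T_i)$, so its commutators with $E\cap P_i$ lie in $K_i\le S_i^*$. Thus $\Gamma_E$ normalizes $E\cap S_i^*$.
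- For the second frame, it shows that $\Gamma_E$ induces inner automorphisms on $T_i^*$. Thus $\Gamma_E$ normalizes $S_j^*$ for every $j\ne i$, including $j=0$.

Consequently the product of any subfamily of $S_0^*,\dots,S_n^*$ is strongly closed in $\mathcal F_*$.

Suppose $\alpha\in\Delta$ agrees with a morphism of $\mathcal F_*$ on a centric subgroup. That subgroup contains each $D_i$, so $D_i\alpha\le S_i^*$. Hence $\alpha$ fixes every index, and normalizes every $S_i^*$. By (F2), all the subproducts are strongly closed in $O^{p'}(\mathcal F)$. Now apply (F4) repeatedly. ∎

**Proof of Theorem A.** Part 1 follows from Theorem C and Proposition 4.2, and we may take $\mathcal F_i=O^{3'}(\mathcal F_i)$. If $\mathcal F$ is corefree, then so is each $\mathcal F_i$, by (F3).

*Part 2.* If $\mathcal F$ is corefree, each $\mathcal F_i$ is realizable by Theorem G and [G1]. If only $\mathrm{Fi}_{24}'$ and $\mathbb M$ occur, each $\mathcal F_i$ is realizable by Theorem G and the model theorem for constrained systems [AKO, I.4.9]. In either case $O^{3'}(\mathcal F)$ is realizable.

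A component of $\mathcal F$ that is not contained in a normal subsystem centralizes the underlying group of that subsystem [As, §9]. Components have nonabelian underlying groups, so $O^{3'}(\mathcal F)$ contains all components of $\mathcal F$. By [BMOR, Theorem A], a saturated system with a realizable normal subsystem containing all its components is realizable.

*Part 3.* Let $\mathcal F$ be corefree. The system of $\mathrm{Fi}_{24}'$ has index prime to 3 in that of $\mathrm{Fi}_{24}$. So Theorem G shows that each $\mathcal F_i$ is the system of $\mathrm{Fi}_{24}'$ or of $\mathbb M$. We may thus identify $O^{3'}(\mathcal F)$ with $\mathcal E=\mathcal F_P(G_0)$.

For $L\in\{\mathrm{Fi}_{24}',\mathbb M\}$, the 3-fusion system of $L$ is simple [As, 16.10]. The natural map from $\operatorname{Out}(L)$ to its outer automorphism group is an isomorphism [O2, Theorem A]. The system $\mathcal E$ is reduced, and its factorization into indecomposable systems is unique [AOV, Proposition 3.4, Theorem C]. Its automorphisms therefore permute the factors, and restriction gives
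$$\operatorname{Out}(\mathcal E)\cong\operatorname{Out}(G_0)\cong(C_2\wr\operatorname{Sym}(a))\times\operatorname{Sym}(b).$$

Now $\mathcal F=\langle\mathcal E,\operatorname{Aut}_{\mathcal F}(P)\rangle$, and $\Theta=\operatorname{Aut}_{\mathcal F}(P)/\operatorname{Aut}_{\mathcal E}(P)$ is a $3'$-subgroup of $\operatorname{Out}(\mathcal E)$. Let $G_\Theta$ be its preimage in $\operatorname{Aut}(G_0)$. The Frattini argument gives $\mathcal F_P(G_\Theta)=\mathcal F$.

Conversely, for every $3'$-subgroup $\Theta$ we have $O^{3'}(\mathcal F_P(G_\Theta))=\mathcal E$, so $\mathcal F_P(G_\Theta)$ is corefree by (F3). An isomorphism between two such systems preserves $\mathcal E$, and so conjugates one subgroup $\Theta$ to the other. Conjugate subgroups clearly give isomorphic systems. ∎

## 8. Proof of Theorem B

Here $p=3$, $P=S\times T$, and $Z=Z(S)$ has order 3. By hypothesis, $Z\not\le O_3(\mathcal F)$.

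The stabilizer $A$ of $SZ(P)$ in $\operatorname{Aut}_{\mathcal F}(P)$ normalizes $Z$ and $C_P(S)=Z\times T$. By Lemma 2.1, we may replace $T$ by an isomorphic complement and assume that $A$ normalizes $T$. Put
$$\mathcal C=C_{\mathcal F}(T),\qquad K=\mathfrak{foc}(\mathcal C),\qquad\Lambda=C_{\operatorname{Aut}_{\mathcal F}(P)}(T).$$
The system $\mathcal C$ is saturated on $S\times Z(T)$. The subgroup $K$ is $A$-invariant and contains $S'$, and $K\cap T=1$ by Lemma 2.2.

By Proposition 5.2, each essential subgroup $E$ contains $T$ or $S$. If $E\ge T$, Proposition 6.1 gives
$$\Gamma_E=C_{\Gamma_E}(T)\operatorname{Inn}(E),\tag{3}$$
where $C_{\Gamma_E}(T)$ acts on $C_E(T)$ by morphisms of $\mathcal C$. In this case $\Gamma_E$ normalizes $T$ and $K\cap E$.

**Step 1.** *If $E=S\times E_2$ is essential, then $\Gamma_E$ normalizes $SZ(E)$ and $Z\times E_2$, and centralizes $Z$.*

Write $T=\prod_jT_j$ with each $T_j$ indecomposable. By Corollary 3.2, $E_2=\prod_j(E\cap T_j)$. Suppose $N_P(E)$ moves a member of $\mathcal K(E)$ of type $S$. Its orbit has length at least 3 and lies in some $\mathcal K(E\cap T_j)$. Then $T_j$ contains a copy of $S\times S\times S$, contrary to hypothesis.

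So $\operatorname{Aut}_P(E)$, and hence $\Gamma_E$, fixes every member of type $S$. In particular $\Gamma_E$ normalizes $SZ(E)$, its centralizer $Z\times E_2$ in $E$, and $Z=S'\cap Z(E)$. It centralizes $Z$ because $\operatorname{Aut}_P(E)$ does.

**Step 2.** *$C_Z(\Lambda)=1$.*

Suppose $\Lambda$ centralizes $Z$. Then so does $\operatorname{Aut}_{\mathcal C}(S\times Z(T))$. We show by downward induction on $|R|$ that $\operatorname{Aut}_{\mathcal C}(R)$ centralizes $Z$ for every $\mathcal C$-essential subgroup $R$.

We have $R=Q\times Z(T)$, where $Q<S$ and $C_S(Q)\le Q$. By induction and (F1), the group $H_R$ formed in $\mathcal C$ centralizes $Z$. By (A1), Lemma 2.4 applies to the action of $\operatorname{Out}_{\mathcal C}(R)$ on $Z(R)$. So $\operatorname{Aut}_{\mathcal C}(R)$ centralizes $Z$.

Thus $Z\le Z(\mathcal C)$. By (3) and Step 1, every $\Gamma_E$ centralizes $Z$. Then (F3) gives $Z\le O_3(\mathcal F)$, a contradiction.

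**Step 3.** *If $E=S\times E_2$ is essential, then $\Gamma_E$ normalizes $E_2$.*

The group $\Lambda$ normalizes $E=SZ(T)E_2$ and $Z$, and it centralizes $E_2$. By Step 1 and Lemma 2.1, the group $\Gamma_E\cdot\Lambda|_E$ normalizes a complement to $Z$ in $Z\times E_2$. This complement is the graph of a homomorphism $E_2\to Z$. Invariance under $\Lambda$ forces the image into $C_Z(\Lambda)=1$. So the complement is $E_2$.

**Step 4.** *If $E=S\times E_2$ is essential, then $O^3(\Gamma_E)$ centralizes $K$.*

We first show that $E_2$ is fully centralized. Since $E=E_2C_P(E_2)$, the extension axiom gives a morphism $\varphi\colon E\to P$ with $E_2\varphi$ fully centralized. By (F2), we may take $\varphi$ in $\mathcal F_*$.

Write $\varphi$ as a composite of restrictions of generators of $\mathcal F_*$. We claim that each partial composite maps the pair $(E,E_2)$ to a pair $(S\times Y,Y)$ with $Y\le T$. Inner automorphisms of $P$ preserve this form. Let $\theta\in\Gamma_{\hat E}$, where $\hat E\ge S\times Y$ is essential. Then $Y\theta\le T$ by Step 3. Since $S\times Y$ is centric, it contains $SZ(\hat E)$, which is $\theta$-invariant by Step 1. So $(S\times Y)\theta$ contains $S\times Y\theta$, and equality holds by orders. This proves the claim.

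For $Y=E_2\varphi$, centricity of $S\times Y$ gives $C_P(Y)=S\times Z(Y)$. This has the same order as $C_P(E_2)$, so $E_2$ is fully centralized.

Therefore $C_{\mathcal F}(E_2)$ is a saturated system on $S\times Z(E_2)\le E$. Its focal subgroup $\hat K$ contains $K$ and is $\Gamma_E$-invariant, by Step 3. By Lemma 2.2, $\hat K\cap E_2=1$.

The group $\operatorname{Aut}_P(E)$ induces inner automorphisms on $E/E_2$, and hence so does $\Gamma_E$. So $O^3(\Gamma_E)$ centralizes $E/E_2$, and
$$[\hat K,O^3(\Gamma_E)]\le\hat K\cap E_2=1.$$

**Step 5.** *The saturated system $\mathcal C/Z(T)$ is corefree.*

Suppose $N/Z(T)$ is a nontrivial normal subgroup of this system. By the central series criterion in (F3), $N$ is normal in $\mathcal C$. So is $Y=N\cap K$, since $K$ is strongly closed in $\mathcal C$. We have $Z\le Y\trianglelefteq P$.

If $E\ge S$ is essential, then $Y\le SZ(T)\le E$. The group $\Gamma_E=O^3(\Gamma_E)\operatorname{Aut}_P(E)$ normalizes $Y$, by Step 4.

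If $E\ge T$ is essential, then each element of $C_{\Gamma_E}(T)$ extends to an automorphism of $EY$ normalizing $Y$, because $Y\trianglelefteq\mathcal C$. By (3), the group of automorphisms of $E$ induced by $N_Y(E)$ is then normal in $\Gamma_E$. It lies in $O_3(\Gamma_E)=\operatorname{Inn}(E)$, so $N_Y(E)\le E$ and hence $Y\le E$. Again $\Gamma_E$ normalizes $Y$.

By (F3), $Z\le Y\le O_3(\mathcal F)$, a contradiction.

**Step 6.** *Conclusion.*

By Step 5 and Theorem G, $\mathcal C/Z(T)$ is realized by $\mathrm{Fi}_{24}'$, $\mathrm{Fi}_{24}$ or $\mathbb M$. Its focal subgroup is therefore its whole underlying group. Hence $S\times Z(T)=K\times Z(T)$, so $K\cong S$ and $P=K\times T$.

By (3) and Steps 3 and 4, both $K$ and $T$ are strongly closed in $\mathcal F_*$. Let $\alpha\in\operatorname{Aut}_{\mathcal F}(P)$ agree with a morphism of $\mathcal F_*$ on a centric subgroup. Then $Z\alpha\le K$. If $\alpha\notin A$, it maps $SZ(P)$ to another member of $\mathcal K(P)$, whose derived subgroup lies in $T$. This gives $Z\alpha\le K\cap T=1$, which is impossible. So $\alpha\in A$, and $\alpha$ normalizes $K$ and $T$.

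By (F2) and (F4), $O^{3'}(\mathcal F)=\mathcal F_1\times\mathcal F_2$ on $K\times T$, with $\mathcal F_1=O^{3'}(\mathcal F_1)$. Since $Z(K)=Z\not\le O_3(\mathcal F)$, the system $\mathcal F_1$ is corefree by (F3). Theorem G now gives $\mathcal F_1\cong\mathcal F_S(G)$. ∎

**Example 8.1.** Let $\mathcal F$ be the 3-fusion system of $G\wr\operatorname{Alt}(4)$, on $P=S\times(S\wr C_3)$. The subgroup $O_3(\mathcal F)\cap S^4$ is normal in $\mathcal F_{S^4}(G^4)$, so it is trivial. As $S^4$ is normal and self-centralizing in $P$, the system $\mathcal F$ is corefree.

The group $S\wr C_3$ has centre of order 3, so it is indecomposable. Every direct factor $S^*\cong S$ of $P$ therefore satisfies $S'\le S^*\le SZ(P)$. But $\operatorname{Alt}(4)\le O^{3'}(\operatorname{Aut}_{\mathcal F}(S^4))$ moves $S'$ out of $SZ(P)$. So no such $S^*$ is strongly closed in $O^{3'}(\mathcal F)$, and the conclusion of Theorem B fails for $T=S\wr C_3$.
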